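\documentclass[aps,pra,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Error bounds and domain of validity of the Kohn-Sham scheme\\
for an interacting Bose-condensed gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expansion of the thermal density functional of a Bose gas in powers of the
Planck constant is studied rigorously, for a continuum gas in a periodic box of
dimension $d\le3$ with a bounded interaction of positive type. The implicit
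equation for the Kohn-Sham potential is shown to have exactly one stable
solution for every order parameter and every strictly positive non-condensed
density of Sobolev class $H^2$. Under a global stability condition, which is
automatic for order parameters of constant phase, the $K$-loop functional and
its self-consistent solution differ from the exact ones by at most
$C^{K+1}K!\,\hbar^{K+1}$. The error at the optimal order is exponentially small
in $1/\hbar$. The exact term of order $\hbar$ is also determined without this
condition. For a metastable superflow it can lie strictly below the one-loop
result, although all the diagrams are finite.
\end{abstract}

\maketitle

\section{Introduction}

Density functional theory rests on the theorem of Hohenberg and Kohn~\cite{HK},
on its thermal version due to Mermin~\cite{Mer}, and on the convex formulation
of Lieb~\cite{Lieb}. It owes its practical use to the reference system of Kohn
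and Sham~\cite{KS}. Fukuda et al.~\cite{Fukuda} and Valiev and
Fernando~\cite{Val} showed that such a reference system appears by itself when
the Legendre transform of a generating functional is computed order by order.

For condensed bosons, Griffin~\cite{Grif} added the order parameter $\Phi$ to
the variables of the functional, and Argaman and Band~\cite{AB} developed
finite-temperature schemes of this kind. Okopi\'nska~\cite{Oko} expanded the
functional $\Omega[\Phi,\rho]$, where $\hbar\rho$ is the non-condensed density,
in powers of $\hbar$. The one-loop term describes Bogoliubov quasiparticles in
an implicitly defined potential $J^{(0)}$, and each higher order gives a closed
set of self-consistent equations. That construction is formal. The existence of
sources for given $(\Phi,\rho)$ is inferred there from strict concavity, which
gives only their uniqueness. The equation for $J^{(0)}$ is not shown to be
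solvable, and the truncation error is not estimated.

Rigorous results are available for related problems. Thermal densities of
particles on a ring were characterized by Sutter et al.~\cite{Sut}. Su and
Liu~\cite{SL} proved local invertibility of the potential-density map for
non-interacting fermionic ground states in any dimension. Lin and
Lindsey~\cite{LL} showed that the bold diagrams give an asymptotic series for
the Luttinger-Ward functional of a finite-dimensional Gibbs measure. For the
mean-field Bose gas, Bogoliubov theory is justified in Ref.~\cite{LNSS},
low-lying eigenstates are expanded to each fixed order in Ref.~\cite{BPS}, and
the Gibbs state near the critical temperature is described in Ref.~\cite{DNN}.
A loop vertex expansion of a generating functional of the Bose gas is studied in
Ref.~\cite{GP}. None of these works treats the Legendre transform with respect
to $\Phi$ and $\rho$.

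In this work we prove that $J^{(0)}$ exists for all regular $\Phi$ and
$\rho>0$ (Theorem~1). We bound the error of the expansion in all orders at once
(Theorem~2), and likewise the error of the self-consistent solutions
(Theorem~4). We also find that the expansion is not always correct. Theorem~3
gives the true term of order $\hbar$, together with a necessary and sufficient
condition for it to agree with the one-loop term.

The paper is organized as follows. Section~\ref{Ham} defines the functional and
two notions of stability. Section~\ref{GF} contains uniform estimates for the
generating functionals, and Section~\ref{ref} constructs the reference system.
The expansion is established in Section~\ref{exp}, and its breakdown is analyzed
in Section~\ref{one}. The approximation scheme is treated in Section~\ref{appr},
and conclusions are drawn in Section~\ref{con}.

\section{THERMAL DENSITY FUNCTIONAL AND STABILITY}\label{Ham}

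We consider bosons on a flat torus $\Lambda$ of dimension $d\le3$, at inverse
temperature $0<\beta<\infty$, with $2m=1$. Let $h_0=-\nabla^2+V_{ext}-\mu$ with
a real $V_{ext}\in L^2$, and let
\be
U(x)=\sum_k\hat U_ke^{ikx},\qquad \hat U_k=\hat U_{-k}\ge0,\qquad
\hat U_0>0,\qquad \sum_k\hat U_k<\infty .
\ee
We write $D(\phi)=\iint\phi(x)U(x-y)\phi(y)\ge0$ for real $\phi$. The symbol
$\|\cdot\|$ denotes the $L^2$ norm or the operator norm. The Sobolev space $H^2$
is an algebra, compactly embedded in the continuous functions, and
$\PP=\{\rho\in H^2:\min\rho>0\}$. The positive constants $c,C$ may change from
line to line. They never depend on $\hbar$, on the order of the expansion, or on
the cutoffs introduced below.

As in Ref.~\cite{Oko}, $\hbar$ is kept only as the factor $1/\hbar$ in front of
the action. In operator language the field is then $ga(x)$, with $g=\sqrt\hbar$
and canonical operators $a,a^\dagger$, and
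\be
\widehat H=\int a^\dagger h_0a+\frac\hbar2\iint U(x-y)\,
a^\dagger(x)a^\dagger(y)a(y)a(x).
\ee
This is the mean-field scaling with about $1/\hbar$ condensed particles. The
generating functional and the density functional are
\begin{align}
w[j,J]&=-\frac\hbar\beta\ln\Tr\exp\Big[-\beta\Big(\widehat H
+\frac1g\int(ja^\dagger+j^*a)+\int Ja^\dagger a\Big)\Big],\\
\Omega[\Phi,\rho]&=\hbar\inf_\Gamma\Big\{\Tr\Gamma(\widehat H+\beta^{-1}\ln\Gamma):\
g\av a=\Phi,\ \hbar\av{a^\dagger a}=|\Phi|^2+\hbar\rho\Big\},
\end{align}
where the states $\Gamma$ have finite kinetic energy and a finite second moment
of the particle number. By the Gibbs variational principle,
\be
\Omega[\Phi,\rho]\ge w[j,J]-2\re\int j^*\Phi-\int J(|\Phi|^2+\hbar\rho),
\label{leg}
\ee
with equality if the Gibbs state of $(j,J)$ reproduces $(\Phi,\rho)$. Such
sources are unique. Indeed, two pairs giving equality have the same Gibbs state,
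so their Hamiltonians differ only by a constant.

Fix a complex $\Phi\in H^2$ and put $a=\Phi/g+b$. We use the notation
$\n(A)=\int b^\dagger Ab$, $\N=\n(1)$, $\T=\n(1-\nabla^2)$ and
$h_\Phi=h_0+U*|\Phi|^2$. With $\nu=\Phi^*b+\Phi b^\dagger+gb^\dagger b$, define
\be
\HH_g=\n(h_\Phi)+\frac12\iint U(x-y):\!\nu(x)\nu(y)\!:\;
=\n(h_\Phi)+W_2+gW_3+g^2W_4 .\label{Hg}
\ee
Here $W_p$ has degree $p$ in $b,b^\dagger$, and $W_p(\N+1)^{-p/2}$ is bounded
because $U$ is bounded. Up to a constant, the Hamiltonian with sources becomes
\be
\HH_g+\n(J)+\int(\eta b^\dagger+\eta^*b),\qquad
g\eta=\zeta:=(h_\Phi+J)\Phi+j .\label{eta}
\ee
In terms of the Gross-Pitaevskii energy
$\E[\Phi]=\av{\Phi,h_0\Phi}+\frac12D(|\Phi|^2)$ we have
\be
\Omega=\E[\Phi]+\hbar F_g,\qquad
F_g=\inf_\Gamma\big\{\Tr\Gamma(\HH_g+\beta^{-1}\ln\Gamma):\
\av b=0,\ \av{b^\dagger b}=\rho\big\}.\label{F}
\ee

For a real $J\in L^2$ write $h_J=h_\Phi+J=-\nabla^2+V$. The classical excess
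energy of the configuration $\Phi+u$, and its quadratic part, are
\be
Q_J(u)=\av{u,h_Ju}+\tfrac12D(2\re\Phi^*u+|u|^2),\qquad
q_J(u)=\av{u,h_Ju}+\tfrac12D(2\re\Phi^*u).
\ee
We call $J$ \emph{stable} if $q_J(u)\ge c\|u\|^2$ for all $u\in H^1$, and
\emph{globally stable} if $Q_J(u)\ge c\|u\|^2$ for all $u\in H^1$. The second
property implies the first, as is seen by letting $u\to0$. The stable potentials
form an open convex subset of $L^2$, which contains all large constants.

The two notions coincide when $\Phi$ has constant phase, that is,
$\Phi=e^{i\alpha}\Phi_r$ with a real $\Phi_r$, which may change sign. Testing
$q_J$ with $u=ie^{i\alpha}\phi$, $\phi$ real, then gives $h_J\ge c$, and hence
$Q_J\ge c\|u\|^2$.

The form $q_J$ is represented by the Bogoliubov-de Gennes operator
\be
\A\binom uv=\binom{h_Ju+\Phi\,U*\xi}{h_Jv+\Phi^*U*\xi},\qquad
\xi=\Phi^*u+\Phi v .
\ee
For a stable $J$ we have $\A\ge c$, the resolvent of $\A$ is compact, and its
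off-diagonal blocks are Hilbert-Schmidt. Under these conditions a unitary
Bogoliubov transformation diagonalizes the quadratic
Hamiltonian~\cite{LNSS,NNS}:
\be
b=\sum_i(u_ic_i+v_i^*c_i^\dagger),\qquad
\HH_0+\n(J)=E_0+\sum_i\epsilon_ic_i^\dagger c_i,\qquad \epsilon_i>0 .
\ee
The vectors $(u_i,v_i)$ and $(v_i^*,u_i^*)$ are a complete system of
eigenvectors of $\sigma_3\A$, with eigenvalues $\pm\epsilon_i$. Moreover,
\be
\|u_i\|^2-\|v_i\|^2=1,\qquad
\sum_i\big(|\av{\phi,u_i}|^2-|\av{\phi,v_i^*}|^2\big)=\|\phi\|^2,\qquad
q_J\Big(\sum_i(z_iu_i+z_i^*v_i^*)\Big)=\sum_i\epsilon_i|z_i|^2 .\label{ccr}
\ee

The classical stability conditions have quantum counterparts.

\medskip\noindent\textbf{Lemma 1.} \emph{If $J$ is stable, then
$\HH_0+\n(J)\ge c\T-C$. If $J$ is globally stable, then
$\HH_g+\n(J)\ge c(\T+g^2\N^2)-C$ for all sufficiently small real $g$.}
\medskip

Put $H=\HH_g+\n(J)$ and $\nu_0=\int\nu$. Undoing the normal ordering
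in~(\ref{Hg}) and dropping the modes $k\ne0$ of $U$, we bound the interaction
from below by $\frac12\hat U_0\nu_0^2-\frac12U(0)(\|\Phi\|^2+g\nu_0)$. Since
$\nu_0^2\ge\frac12g^2\N^2-C(\N+1)$, it follows that for any $J$
\be
H\ge c(\T+g^2\N^2)-C(\N+1).\label{triv}
\ee
By taking a convex combination with~(\ref{triv}), it suffices to prove
$H\ge c\N-C$. For $g=0$ this follows by diagonalizing with $J-c$ in place of
$J$.

For $g\neq0$ we use the standard localization in the particle number
(cf.~\cite{LNSS}). Take a smooth partition $\sum_{l=1}^3\theta_l(g^2\N)^2=1$,
with $\theta_l$ supported in $[0,2\delta]$, $[\delta,2R]$ and $[R,\infty)$
respectively. Then
$H=\sum\theta_lH\theta_l+\frac12\sum[\theta_l,[\theta_l,H]]$. The last term is
$O(g^2)$: it involves only matrix elements of $W_2+gW_3$ of size $O(g^{-2})$,
multiplied by $O(g^4)$. In the first region
$\pm(gW_3+g^2W_4)\le C\sqrt\delta\,(\N+1)$, so the case $g=0$ applies if
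$\delta$ is small. In the third region~(\ref{triv}) suffices if $R$ is large.

For the second region let $Q_J\ge c_0\|u\|^2$. Suppose that along a sequence
$g\to0$ there are states in this region with $\av H<\frac12c_0\av\N$.
By~(\ref{triv}), $g^2\av\T\le C$. Hence $g^2\av{\n(1-\pi_E)}\le C/E$, where
$\pi_E$ projects on $-\nabla^2\le E$. Replace $b$ by $\pi_Eb$ in
$g^2(H-c_0\N)$. This lowers the kinetic energy. It changes the expectation of
the other terms by an amount that vanishes as $E\to\infty$, uniformly in $g$.
For the interaction this follows from the Cauchy-Schwarz inequality and
$g^2\N\le2R$. For $V$ it follows because $V$ is compact as a form on $H^1$.

The resulting operator is the normal-ordered quantization of the non-negative
polynomial $Q_J(u)-c_0\|u\|^2$ in finitely many modes, with $u\to g\pi_Eb$. The
anti-normal-ordered quantization of this polynomial is non-negative, and the
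two expectations differ by at most $C_Eg^2$. Thus
$\liminf g^2\av{H-c_0\N}\ge0$. This contradicts
$g^2\av{H-c_0\N}<-c_0\delta/2$, and proves the lemma.

\section{GENERATING FUNCTIONALS WITH A PARTICLE-NUMBER CUTOFF}\label{GF}

Regard $\Phi^*$ and $\eta^*$ as independent variables $\tilde\Phi$ and
$\tilde\eta$, and allow $J$ to be complex. The operator~(\ref{eta}) becomes a
polynomial $\HH(g,z)$ in
$z=(\Phi,\tilde\Phi,\eta,\tilde\eta,J)\in(H^2)^2\times(L^2)^3$. We call $z$ real
if $\tilde\Phi=\Phi^*$, $\tilde\eta=\eta^*$ and $J$ is real. With $P_M$ the
projector on $\N\le M$, $M\geq1$, define
\be
\HH_M(g,z)=\HH(0,z)+P_M(gW_3+g^2W_4)P_M .
\ee
For $A=\HH(g,z)$ we collect the partition function and its source derivatives in
\be
Y(g,z)=\big(\Tr e^{-\beta A},\ \Tr b(x)e^{-\beta A},\
\Tr b^\dagger(x)e^{-\beta A},\ \Tr b^\dagger(x)b(x)e^{-\beta A}\big),
\ee
and we define $Y_M$ in the same way from $\HH_M$. Note that $Y_M(0,z)=Y(0,z)$.

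\medskip\noindent\textbf{Lemma 2.} \emph{Let $z_0=(\Phi,\Phi^*,0,0,J)$ with $J$
stable. There is $\varepsilon>0$ such that the following statements hold for
$\|z-z_0\|<\varepsilon$, in the norm of $\mathbb C\times(H^2)^3$.}

(i) \emph{$Y_M$ extends holomorphically in $(g,z)$ to
$|g|<\varepsilon/\sqrt M$, with $\|Y_M\|\le C$. On the common domain,
$\|Y_{M+1}-Y_M\|\le Ce^{-cM}$.}

(ii) \emph{If $J$ is globally stable and $g$ is real with
$|g|<\varepsilon/\sqrt M$, then $Y$ extends holomorphically in $z$, and
$\|Y-Y_M\|\le Ce^{-cM}$.}
\medskip

Each operator in question has the form $A=\n(-\nabla^2+V)+B$ and satisfies
\begin{gather}
\|V\|+\|B(\N+1)^{-2}\|+\|B^\dagger(\N+1)^{-2}\|\le C,\label{A1}\\
\re\big(e^{i\theta}e^{\alpha\N}Ae^{-\alpha\N}\big)\ge c\T-C
\qquad\text{for }|\theta|,|\alpha|\le c .\label{A2}
\end{gather}
The first bound is clear. For the second, note that conjugation by
$e^{\alpha\N}$ multiplies $\Phi,\eta$ by $e^\alpha$ and $\tilde\Phi,\tilde\eta$
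by $e^{-\alpha}$, so it only moves $z$ slightly. As a form,
$\HH_M(g,z)-\HH(0,z_0)$ is bounded by $C(\|z-z_0\|+|g|\sqrt M)(1+\T)$.
Similarly, $\HH(g,z)-\HH(g,z_0)$ is bounded by $C\|z-z_0\|(1+\T+g^2\N^2)$. Thus
(\ref{A2}) follows from Lemma~1. The adjoint $A^\dagger$ has the same two
properties.

To avoid questions of domains, we first compress all operators to the
finite-dimensional space $\T\le L$. This preserves (\ref{A1}) and (\ref{A2}),
and all constants below are independent of $L$. Let $t=se^{i\theta}$ with
$|\theta|\le c$ and $0\le s\le\beta$. For any matrix $X$ and any unitarily
invariant norm, the norm of $e^X$ is at most that of $e^{\re X}$~\cite{Bha}.
Hence $\|e^{-tA}\|\le C$, and $\|e^{-tA}\|_\HS\le C$ for $s\ge\beta/16$.

Next, the vector $\Psi_s=e^{\alpha s\N}e^{-tA}\Psi$ obeys
\be
\partial_s\Psi_s=\big(\alpha\N-e^{i\theta}e^{\alpha s\N}Ae^{-\alpha s\N}\big)\Psi_s .
\ee
For small $\alpha>0$, (\ref{A2}) gives $\partial_s\|\Psi_s\|^2\le C\|\Psi_s\|^2$.
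Splitting $t$ into two halves, we obtain
\be
\|e^{c\N}e^{-tA}\|_\HS+\|e^{-tA}e^{c\N}\|_\HS\le C
\qquad(\beta/8\le s\le\beta).\label{wt}
\ee

For any $\delta>0$ one has $|V|^2\le(\delta(1-\nabla^2)+C_\delta)^2$, and hence
also $|V|\le\delta(1-\nabla^2)+C_\delta$. Expanding the square of $\n(V)$ gives
$\|\n(V)\Psi\|\le\delta\|\T\Psi\|+C_\delta\|\N\Psi\|$. With $S=1+\T$
and~(\ref{A1}) this yields
\be
\|S\Psi\|\le C\|A\Psi\|+C\|(\N+1)^2\Psi\|.\label{ell}
\ee
Cauchy's estimate in $t$ bounds $Ae^{-tA}=-\partial_te^{-tA}$ at $t=\beta/2$.
Therefore $\|Se^{-\beta A/2}\|_\HS\le C$.

Now let $A,A'$ be one of the pairs compared in the lemma. The difference
$R=A-A'$ satisfies the bound~(\ref{A1}) on $B$, and it has matrix elements only
between states with $\N\ge M$. In Duhamel's formula
\be
G(t):=e^{-tA}-e^{-tA'}=-\int_0^te^{-(t-t')A}R\,e^{-t'A'}dt'
\ee
we apply~(\ref{wt}) to the longer of the two time intervals. This gives
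$\|G(t)\|_\HS\le Ce^{-cM}$ for $t$ in a small disc around $\beta/2$. The same
bound holds for $(\N+1)^2G$, as is seen by treating $\N\le M$ with the bound
just proved and $\N>M$ with~(\ref{wt}). It holds at $t=\beta/2$ for
$AG=-\partial_tG-Re^{-tA'}$ as well. By~(\ref{ell}),
$\|SG(\beta/2)\|_\HS\le Ce^{-cM}$. Combining these estimates with those for the
adjoints, we find in trace norm
\be
\|Se^{-\beta A}S\|_{\rm tr}\le C,\qquad
\|S(e^{-\beta A}-e^{-\beta A'})S\|_{\rm tr}\le Ce^{-cM}.
\ee
Since $H^2$ is an algebra and $\n((1-\nabla^2)^2)\le\T^2$, the operator
$S^{-1}OS^{-1}$ has norm at most $C\|\phi\|_{H^{-2}}$ for $O=\n(\phi)$,
$\int\phi b$ and $\int\phi b^\dagger$. Duality now gives the asserted bounds in
$H^2$.

It remains to let $L\to\infty$. For real parameters the compressed partition
functions increase to the true ones, by the min-max principle. By Vitali's
theorem they converge also for complex parameters, together with their source
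derivatives. The bounds survive this weak limit in $H^2$, and a bounded weakly
holomorphic function is holomorphic. This proves Lemma~2.

\section{KOHN-SHAM REFERENCE SYSTEM}\label{ref}

For a stable $J$ let $f_0[J]=-\beta^{-1}\ln\Tr e^{-\beta(\HH_0+\n(J))}$. Its
derivative is the density of the Bogoliubov gas,
\be
\rho_B[J]=\frac{\delta f_0}{\delta J}=\sum_i\big(n_i|u_i|^2+(1+n_i)|v_i|^2\big),
\qquad n_i=\frac1{e^{\beta\epsilon_i}-1}.
\ee
The implicit definition of $J^{(0)}$ in Ref.~\cite{Oko}, with normal ordering
understood, is the equation $\rho_B[J^{(0)}]=\rho$.

\medskip\noindent\textbf{Theorem 1.} \emph{For every $\Phi\in H^2$, the map
$J\mapsto\rho_B[J]$ is a real-analytic diffeomorphism from the set of stable
potentials in $L^2$ onto $\PP$.}
\medskip

Analyticity is contained in Lemma~2. The eigenvectors of $\sigma_3\A$ span a
dense subspace of $H^2\oplus H^2$, because $(\sigma_3\A)^{-1}$ preserves their
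span and maps $L^2\oplus L^2$ onto $H^2\oplus H^2$. They cannot all vanish at
one point, so $\rho_B\in\PP$.

Let $\chi=\delta\rho_B/\delta J$, and let $E_l$ and $p_l$ be the many-body
levels and their Gibbs weights. Second-order perturbation theory gives
\be
-\int\phi\,\chi\phi=\sum_{l,l'}\frac{p_l-p_{l'}}{E_{l'}-E_l}\,
\big|\av{l|\n(\phi)-\av{\n(\phi)}|l'}\big|^2>0\qquad(\phi\ne0),
\ee
where the quotient means $\beta p_l$ for equal energies. Thus $\chi$ is
injective, $f_0$ is strictly concave, and $\rho_B$ is one-to-one. We shall show
that its range is open and closed in the connected set $\PP$.

\emph{Estimates on the modes.} Suppose only that $\rho=\rho_B[J]$ has
$\int\rho\le C$, and put $m=1+\|J\|$. In this paragraph the constants do not
depend on $J$. We have $\sum n_i\le C$ and $\sum\|v_i\|^2\le C$. Hence
$\epsilon_i\ge c$, and (\ref{ccr}) gives
\be
\sum_i|\av{\phi,u_i}|^2\le C\|\phi\|^2,\qquad q_J(u)\ge c\|u\|^2,\qquad
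h_J\ge-C .\label{low}
\ee
With $\xi_i=\Phi^*u_i+\Phi v_i$, introduce the Hilbert-space-valued functions
\be
\psi=\big(\sqrt{n_i}\,u_i,\ \sqrt{1+n_i}\,v_i\big)_i,\qquad
\kappa=\big(\sqrt{n_i}\,\Phi\,U*\xi_i,\ \sqrt{1+n_i}\,\Phi^*U*\xi_i\big)_i ,
\ee
and the matrix $\LL=\mathrm{diag}(\epsilon_i,-\epsilon_i)$. Then
\be
|\psi|^2=\rho,\qquad h_J\psi=\varphi:=\LL\psi-\kappa .\label{psi}
\ee
By~(\ref{low}), the functions $\kappa$ are uniformly bounded and
equicontinuous. The equation $(h_J+\epsilon_i)v_i=-\Phi^*U*\xi_i$ gives
$\epsilon_i\|v_i\|\le C\|v_i\|+\|\Phi^*U*\xi_i\|$, so
$\sum\epsilon_i^2\|v_i\|^2\le C$.

The Gagliardo-Nirenberg inequality gives
$h_J\ge\frac12(1-\nabla^2)-Cm^4$. Combined with~(\ref{low}), this implies
$\A\ge cm^{-4}(1-\nabla^2)$, and therefore
$\sum\epsilon_i^{-2}\le\Tr\A^{-2}\le Cm^8$. Since $n_i\le C\epsilon_i^{-20}$,
splitting the sum at $\epsilon_i^2=m$ yields
\be
\sum_i\epsilon_i^2n_i\le m\sum_in_i+Cm^{-8}\sum_i\epsilon_i^{-2}\le Cm .
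\ee
Consequently
\be
\|\LL\psi\|+\|\varphi\|\le C\sqrt m,\label{phi}
\ee
and $\psi$ is bounded in $H^2$ in terms of $m$.

\emph{The range is open.} Denote the real scalar product in the target space by
a dot. From~(\ref{psi}),
\be
V\rho-\tfrac12\nabla^2\rho=-|\nabla\psi|^2+\psi\cdot\LL\psi-\psi\cdot\kappa .
\label{id}
\ee
Let $J$ vary in a small ball. Then $\nabla\psi$ is bounded in $H^1$. So is
$|\LL|^{1/2}\psi$, because its squared $H^1$ norm is at most
$C\|\psi\|_{H^2}\|\LL\psi\|$. The first two terms on the right of~(\ref{id})
are therefore bounded in $W^{1,3/2}$, which is compactly embedded in $L^2$. The
third term is bounded and equicontinuous.

The left side of~(\ref{id}) is thus a compact differentiable map of $J$ into
$L^2$, and the derivative of such a map is a compact operator~\cite{Dei}. This
derivative is $\rho+V\chi-\frac12\nabla^2\chi$. Both $V\chi$ and $\chi$ are
compact on $L^2$, so
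\be
(1-\nabla^2)\chi=-2\rho+\text{compact}.
\ee
Hence $\chi:L^2\to H^2$ is a Fredholm operator of index zero. (Ref.~\cite{SL}
uses the analogous property for fermions.) Being injective, $\chi$ is
invertible, and the inverse function theorem applies.

\emph{The range is closed.} We show that $\|\rho\|_{H^2}\le C$ and $\rho\ge c$
imply $\|J\|\le C$. The method is the combination of Bochner's identity with a
stability inequality, known from the theory of harmonic maps into
spheres~\cite{SU,KaS}. Write $\psi=s\omega$ with $s=\sqrt\rho$ and $|\omega|=1$,
and put $e=|\nabla\omega|^2$ and $y=\|e\|$. Let $\perp$ denote the component
orthogonal to $\omega$. Since
$\omega\cdot\partial_j\partial_k\omega=-\partial_j\omega\cdot\partial_k\omega$,
the two components of~(\ref{psi}) read
\be
V=-e+r,\quad r=\frac{\nabla^2s+\omega\cdot\varphi}s;\qquad
(\nabla^2\omega)^\perp=-\frac{2\sum_j\partial_js\,\partial_j\omega+\varphi^\perp}s .
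\ee
Thus $\|r\|\le C(1+\|\varphi\|)$. As $\nabla s$ is bounded in $L^4$, also
$\|(\nabla^2\omega)^\perp\|^2\le C(y+\|\varphi\|^2)$. Pointwise we have
\be
|\nabla^2\omega|^2=e^2+|(\nabla^2\omega)^\perp|^2,\qquad
\sum_{j,k}|\partial_j\partial_k\omega|^2
=\sum_{j,k}(\partial_j\omega\cdot\partial_k\omega)^2
+\sum_{j,k}|(\partial_j\partial_k\omega)^\perp|^2
\ge\frac{e^2}d+|\nabla\sqrt e|^2 .
\ee
On the torus the two left sides have the same integral, so
\be
\|\nabla\sqrt e\|^2\le(1-1/d)\,y^2+C(y+\|\varphi\|^2).
\ee
On the other hand, testing $h_J\ge-C$ with $\sqrt e\in H^1$ gives
$y^2\le\|\nabla\sqrt e\|^2+\|r\|y+Cy$. Together these inequalities imply
$y\le C(1+\|\varphi\|)$. By~(\ref{phi}) we get $m\le C(1+\sqrt m)$, so $m$ is
bounded.

Now let $\rho_B[J_l]\to\rho\in\PP$. A subsequence of $J_l$ converges weakly in
$L^2$ to some $J$, which is stable by~(\ref{low}). Weak convergence implies
$\pm(J_l-J)\le o(1)(1-\nabla^2)$. By Lemma~1, $f_0[J_l+\phi]\to f_0[J+\phi]$ for
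small $\phi$. Passing to the limit in the concavity inequality
$f_0[J_l+\phi]\le f_0[J_l]+\int\phi\rho_B[J_l]$ shows that $\rho=\rho_B[J]$.
This completes the proof of Theorem~1.

We denote the inverse map by $J^{(0)}[\Phi,\rho]$, and call the Gibbs state of
$\HH_0+\n(J^{(0)})$ the Kohn-Sham state. The one-loop term is
\be
\Omega^{(1)}[\Phi,\rho]=f_0[J^{(0)}]-\int J^{(0)}\rho
=\max_{J\ {\rm stable}}\Big\{f_0[J]-\int J\rho\Big\},\qquad
\frac{\delta\Omega^{(1)}}{\delta\rho}=-J^{(0)} .\label{Om1}
\ee
By the Gibbs principle, it is also the minimum of
$\mathcal F[\Gamma]=\Tr\Gamma(\HH_0+\beta^{-1}\ln\Gamma)$ over states with
$\av{b^\dagger b}=\rho$.

\section{EXPANSION OF THE DENSITY FUNCTIONAL}\label{exp}

The exact sources and the exact functional can now be constructed and compared
with their expansions.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\Phi\in H^2$ and $\rho\in\PP$,
and suppose that $J^{(0)}[\Phi,\rho]$ is globally stable. This holds for every
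$\rho\in\PP$ if $\Phi$ has constant phase. There are $\hbar_0,C>0$ such that for
$0<\hbar<\hbar_0$ a unique pair of sources $j,J\in L^2$ reproduces
$(\Phi,\rho)$, and for all $K\ge1$}
\be
\Big|\Omega-\sum_{k=0}^K\hbar^k\Omega^{(k)}\Big|
+\Big\|\zeta-\sum_{k=1}^K\hbar^k\zeta^{(k)}\Big\|
+\hbar\Big\|J-\sum_{k=0}^{K-1}\hbar^kJ^{(k)}\Big\|
\le C^{K+1}K!\,\hbar^{K+1}.\label{main}
\ee
\emph{Here $\zeta$ is defined in~(\ref{eta}), $\Omega^{(0)}=\E$, $\Omega^{(1)}$
is given by~(\ref{Om1}), and for $k\ge1$}
\be
\zeta^{(k)}=-\frac{\delta\Omega^{(k)}}{\delta\Phi^*},\qquad
J^{(k-1)}=-\frac{\delta\Omega^{(k)}}{\delta\rho}.\label{der}
\ee
\emph{All these functionals are holomorphic, and the bounds uniform, on a fixed
complex $H^2$ neighborhood of $(\Phi,\Phi^*,\rho)$.}
\medskip

We apply Lemma~2 at $z_0=(\Phi,\Phi^*,0,0,J^{(0)})$. Let $Z$ be the first
component of $Y$, and let $\mathcal D=(\av b,\av{b^\dagger},\av{b^\dagger b})$
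consist of the other components divided by $Z$. Define $Z_M$ and $\mathcal D_M$
likewise. We must solve $\mathcal D=(0,0,\rho)$ for
$\mathsf y=(\eta,\tilde\eta,J)$, with $\mathsf p=(\Phi,\tilde\Phi,\rho)$ as a
parameter.

At $g=0$ the linear source only displaces the Gaussian state. The derivative
$\mathsf L$ of $\mathcal D$ with respect to $\mathsf y$ at $(0,z_0)$ is
therefore block diagonal, with blocks $-\A^{-1}$ and $\chi$. By
Section~\ref{ref}, it is an isomorphism from $(L^2)^3$ to $(H^2)^3$.

Lemma~2 and Cauchy's estimate give
\be
\|Y_M(g,z)-Y(0,z)\|\le C|g|\sqrt M,\qquad
\|Y(g,z)-Y(0,z)\|\le C(|g|\sqrt M+e^{-cM}),\label{near}
\ee
the second bound for real $g$. On a smaller ball the same bounds hold for the
$z$-derivatives. Choose $M_0$ large and $r_0$ small, and restrict to $M\ge M_0$
and $|g|^2<r_0/M$. Near $z_0$ the functions $Z_M$ and $Z$ then stay close to a
positive number. The map
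\be
\mathsf y\mapsto\mathsf y-\mathsf L^{-1}\big(\mathcal D_M-(0,0,\rho)\big),
\ee
and its analogue with $\mathcal D$, are contractions with ratio $\frac12$ of one
fixed ball, for all $\mathsf p$ in a fixed complex neighborhood. The fixed point
$\mathsf y_M$ is holomorphic in $(g,\mathsf p)$. The fixed point $\mathsf y$ is
holomorphic in $\mathsf p$ and real for real data, so it provides the exact
sources. By Lemma~2,
$\|\mathsf y_{M+1}-\mathsf y_M\|$ and $\|\mathsf y-\mathsf y_M\|$ are at most
$Ce^{-cM}$.

By the Gibbs principle, $F_g=-\beta^{-1}\ln Z-\int J\rho$ at the fixed point.
Let $X=(F_g,\zeta,J)$, and let $X_M$ be its analogue with cutoff. The unitary
map $b\to-b$ reverses the signs of $g$, $\eta$ and $\tilde\eta$. Hence $X_M$ is
even in $g$, and so holomorphic in $\hbar$ for $|\hbar|<r_0/M$. Put
$d_{M_0}=X_{M_0}$ and $d_M=X_M-X_{M-1}$ for $M>M_0$. Then
\be
\|d_M\|\le Ce^{-cM}\quad(|\hbar|<r_0/M),\qquad
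\|X-X_M\|\le Ce^{-cM}\quad(0<\hbar<r_0/M).
\ee

The passage from such bounds to a factorial remainder is a familiar device of
Gevrey asymptotics. The Taylor coefficients of $d_M$ obey
$\|d_M^{(k)}\|\le Ce^{-cM}(M/r_0)^k$. Thus $X^{(k)}=\sum_Md_M^{(k)}$ exists, and
\be
\|X^{(k)}\|\le C^{k+1}k! .\label{coef}
\ee
Let $M_*=\lfloor r_0/2\hbar\rfloor$, and truncate the Taylor series before order
$K$. For $M\le M_*$ the remainder of $d_M$ is at most
$Ce^{-cM}(2M\hbar/r_0)^K$. For $M>M_*$ we have $2M\hbar/r_0>1$, so the Taylor
polynomial of $d_M$ obeys the same bound. So does $X-X_{M_*}$, with $M=M_*+1$.
Adding these contributions,
\be
\Big\|X-\sum_{k<K}\hbar^kX^{(k)}\Big\|
\le C\sum_Me^{-cM}\Big(\frac{2M\hbar}{r_0}\Big)^K\le C^{K+1}K!\,\hbar^K .
\ee
This gives~(\ref{main}), when used with $K+1$ in place of $K$ for $\zeta$.
Finally, equality in~(\ref{leg}) implies
\be
\frac{\delta\Omega}{\delta\Phi^*}=-j-J\Phi=h_\Phi\Phi-\zeta,\qquad
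\frac{\delta\Omega}{\delta\rho}=-\hbar J .\label{grad}
\ee
The expansions may be differentiated term by term, since they are uniform on a
complex neighborhood. This yields~(\ref{der}) and completes the proof.

Choosing $K=\lfloor1/(eC\hbar)\rfloor$ makes the right side of~(\ref{main})
smaller than $Ce^{-c/\hbar}$.

The coefficients are those of the formal inversion method. Indeed, the Taylor
coefficients of $Y_M$ are Dyson integrals of $P_MW_3P_M$ and $P_MW_4P_M$ in a
Gaussian state. The exponential weights of Section~\ref{GF} allow the projectors
to be removed by dominated convergence, and Wick's theorem then produces the
usual diagrams. In second order, for instance, the source $\eta$ cancels the
self-contractions of $W_3$, and the correction to $J$ drops out by stationarity.
This leaves
\be
\Omega^{(2)}=\frac12\iint U(x-y)\Big[\rho(x)\rho(y)+|\av{b^\dagger(x)b(y)}|^2
+|\av{b(x)b(y)}|^2\Big]
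-\frac12\int_0^\beta\av{\mathring W_3(\tau)\mathring W_3}\,d\tau ,
\ee
where the averages are taken in the Kohn-Sham state and $\mathring W_3$ is $W_3$
without self-contractions.

The construction of the coefficients, and the bound~(\ref{coef}), used only
part~(i) of Lemma~2. The series is therefore well defined for all $\Phi\in H^2$
and $\rho\in\PP$. Global stability was needed only to connect it with the exact
functional.

\section{FIRST-ORDER TERM WITHOUT GLOBAL STABILITY}\label{one}

A state may give a probability of order $\hbar$ to a macroscopically different
condensate. This changes both $\rho$ and $F_g$ by an amount of order one, and is
invisible in the diagrams. Mixtures of this kind are known from the discussion
of the convexity of the effective potential~\cite{WW}. Their effect can be
determined exactly.

\medskip\noindent\textbf{Theorem 3.} \emph{For every $\Phi\in H^2$ and
$\rho\in\PP$,}
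\be
\lim_{\hbar\to0}\frac{\Omega[\Phi,\rho]-\E[\Phi]}\hbar
=F_*[\rho]:=\sup_{J\ {\rm globally\ stable}}\Big\{f_0[J]-\int J\rho\Big\}.
\label{star}
\ee
\emph{This limit equals $\Omega^{(1)}[\Phi,\rho]$ if $Q_{J^{(0)}}(u)\ge0$ for
all $u$, and is strictly smaller otherwise.}
\medskip

For a globally stable $J$, the Gibbs principle gives
$F_g\ge-\beta^{-1}\ln Z(g,z_0)-\int J\rho$. By~(\ref{near}), the right side
tends to $f_0[J]-\int J\rho$. Hence $\liminf F_g\ge F_*$.

For the upper bound we suppress $\Phi$ and define
\be
\bar F[\rho]=\inf\Big\{\Omega^{(1)}[\rho']+\sum_lt_lQ_0(u_l):\
\rho'=\rho-\sum_lt_l|u_l|^2\in\PP\Big\},\label{bar}
\ee
where the infimum is over finite families $t_l\ge0$, $u_l\in H^2$. Given such a
family, put $p=g^2\sum t_l$ and $\sigma=-g\sum t_lu_l/(1-p)$. Let $\Gamma_1$ be
the Kohn-Sham state of density $\rho'/(1-p)-|\sigma|^2$, displaced by $\sigma$.
Let $|u_l/g\rangle$ be coherent states. Then
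\be
\Gamma=(1-p)\Gamma_1+g^2\sum_lt_l\,|u_l/g\rangle\langle u_l/g|
\ee
satisfies the constraints in~(\ref{F}) exactly. The energy $\av{\HH_g}$ of
$|u/g\rangle$ is $Q_0(u)/g^2$. The free energy of $\Gamma_1$ tends to
$\Omega^{(1)}[\rho']$, since $\sigma\to0$ and $\av{\N^2}$ stays bounded.
Concavity of the entropy now gives $\limsup F_g\le\bar F[\rho]$.

It remains to show $\bar F\le F_*$. The functional $\bar F$ is convex on $\PP$
and lies between $F_*$ and $\Omega^{(1)}$. It is therefore continuous, and has a
subgradient $-J\in H^{-2}$ at $\rho$. Put $\lambda=\bar F[\rho]+\av{J,\rho}$.
Apply the subgradient inequality at $\rho+|u|^2$, and at the density
$\rho_\Gamma$ of a state. This gives
\be
Q_0(u)+\av{J,|u|^2}\ge0\quad(u\in H^2),\qquad
\mathcal F[\Gamma]+\av{J,\rho_\Gamma}\ge\lambda\quad(\rho_\Gamma\in\PP).
\label{sub}
\ee
The distribution $J$ must now be replaced by an admissible potential. Apply
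(\ref{sub}) to translates of $u$ and $\Gamma$, and average with a smooth
probability density of width $\delta$. Translations act continuously on $\Phi$
and $V_{ext}$ in $L^2$. Thus the smoothed potential $J_\delta$ satisfies, as
$\delta\to0$,
\be
Q_{J_\delta}(u)\ge-o(1)\big(\|u\|_{H^1}^2+\|u\|^4\big),\qquad
\mathcal F[\Gamma]+\int J_\delta\rho_\Gamma\ge\lambda-o(1)\av{\T+1}.
\ee
A large constant $J_1$ satisfies
\be
Q_{J_1}(u)\ge c\big(\|u\|_{H^1}^2+\|u\|^4\big),\qquad
\mathcal F[\Gamma]+J_1\int\rho_\Gamma\ge c\av{\T+1}-C .
\ee
For fixed $0<\theta<1$ and small $\delta$, the potential
$J'=(1-\theta)J_\delta+\theta J_1$ is therefore globally stable. Taking for
$\Gamma$ its Gibbs state, we get $f_0[J']\ge(1-\theta)\lambda-C\theta$. Letting
$\delta\to0$ and then $\theta\to0$ gives $F_*\ge\lambda-\av{J,\rho}=\bar F$.
This proves~(\ref{star}).

If $Q_{J^{(0)}}\ge0$, then $J^{(0)}+\delta$ is globally stable for every
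$\delta>0$, so $F_*=\Omega^{(1)}$. Otherwise $Q_{J^{(0)}}(u)<0$ for some
$u\in H^2$. For small $t>0$, Eqs.~(\ref{bar}) and~(\ref{Om1}) then give
\be
F_*\le\Omega^{(1)}[\rho-t|u|^2]+tQ_0(u)
=\Omega^{(1)}[\rho]+tQ_{J^{(0)}}(u)+O(t^2)<\Omega^{(1)}[\rho],
\ee
and the proof is complete.

The second case does occur. Take $V_{ext}=0$ and a uniform superflow
$\Phi=\sqrt{n_0}\,e^{ipx}$, where $p\ne0$ is an allowed momentum. For uniform
$\rho$ the potential $J^{(0)}$ is constant by uniqueness, and we write
$h_{J^{(0)}}=-\nabla^2-p^2+\gamma$. With $w_k=n_0|\Lambda|\hat U_k$, stability
means
\be
\gamma>0,\qquad (k^2+\gamma)(k^2+\gamma+2w_k)>4(p\cdot k)^2\quad(k\ne0).
\ee
Assume the Landau-type condition $k^2+2w_k\ge4p^2$ for all $k\ne0$. It holds for
large $n_0$ if $\hat U_k>0$ for $|k|<2|p|$. Then every $\gamma>0$ is stable,
and $\rho$ decreases from $\infty$ to $0$ as $\gamma$ increases. The
configuration at rest, $u=\sqrt{n_0}-\Phi$, has
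\be
Q_{J^{(0)}}(u)=n_0|\Lambda|(2\gamma-p^2).
\ee
This is negative for $\gamma<p^2/2$. Hence the loop expansion is wrong already
in order $\hbar$ for all uniform $\rho$ above a threshold, although the
quasiparticle energies are positive and all its coefficients are finite.

\section{KOHN-SHAM APPROXIMATION SCHEME}\label{appr}

In a finite volume, gauge invariance forces $\Phi=0$ at $j=0$. A condensate must
therefore be selected by a symmetry-breaking field $j\in L^2$, which we keep
fixed, as we do $\mu$. We assume that $\E_j=\E+2\re\int j^*\Phi$ has a minimizer
$\Phi_0$ with
\be
\E_j[\Phi_0+u]-\E_j[\Phi_0]\ge c\|u\|^2 .\label{min}
\ee
The minimizer solves $h_{\Phi_0}\Phi_0=-j$ and lies in $H^2$.
Condition~(\ref{min}) says that $J=0$ is globally stable at $\Phi_0$. We put
$\rho_0=\rho_B[0]$ at this $\Phi_0$.

The assumption holds for every real $j\le0$, $j\not\equiv0$, and for every
$V_{ext}$ and $\mu$. In that case $\E_j[|\Phi|]\le\E_j[\Phi]$, so there is a
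minimizer $\Phi_0\ge0$. Pairing its equation with the positive ground state of
$h_{\Phi_0}$ shows that $h_{\Phi_0}\ge c$, which gives~(\ref{min}). The
assumption also holds in the normal phase, where $j=0$ and $h_0\geq c$.

The $K$th order scheme makes
$\omega_K=\sum_{k\le K}\hbar^k\Omega^{(k)}+2\re\int j^*\Phi$ stationary.
By~(\ref{der}), its equations are
\be
h_\Phi\Phi+j=\sum_{k=1}^K\hbar^k\zeta^{(k)}[\Phi,\rho],\qquad
J^{(0)}[\Phi,\rho]=\sum_{k=2}^K\hbar^{k-1}\frac{\delta\Omega^{(k)}}{\delta\rho}.
\label{KS}
\ee

\medskip\noindent\textbf{Theorem 4.} \emph{Assume~(\ref{min}). For small $\hbar$
and all $1\le K\le c/\hbar$, Eqs.~(\ref{KS}) have exactly one solution
$(\Phi_K,\rho_K)$ in a fixed $H^2$ neighborhood of $(\Phi_0,\rho_0)$. If
$(\Phi_{eq},\rho_{eq})$ are the expectation values in the exact Gibbs state with
sources $(j,0)$, then}
\be
\|\Phi_K-\Phi_{eq}\|_{H^2}+\hbar\|\rho_K-\rho_{eq}\|_{H^2}
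+\big|\omega_K[\Phi_K,\rho_K]-w[j,0]\big|\le C^{K+1}K!\,\hbar^{K+1}.\label{err}
\ee
\emph{For a suitable $K$ proportional to $1/\hbar$, the error is at most
$Ce^{-c/\hbar}$.}
\medskip

We apply Theorem~2 at $(\Phi_0,\rho_0)$. At $\hbar=0$ the system~(\ref{KS})
reduces to $h_\Phi\Phi+j=0$ and $J^{(0)}=0$. Its linearization is triangular,
with diagonal blocks $\A$ and $\chi^{-1}$, and both are isomorphisms from $H^2$
to $L^2$. For $K\le c/\hbar$, the bound~(\ref{coef}) shows that the right sides
of~(\ref{KS}) are $O(\hbar)$, uniformly in $K$ and on a complex neighborhood.
Their derivatives are then $O(\hbar)$ too. The Newton iteration with the
linearization frozen at $(\Phi_0,\rho_0)$ is thus a contraction of a fixed ball.
It converges geometrically to the unique solution in that ball.

The same argument solves the exact system $h_\Phi\Phi+j=\zeta[\Phi,\rho]$,
$J[\Phi,\rho]=0$. Its solution has the sources $(j,0)$, and is therefore
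$(\Phi_{eq},\rho_{eq})$. Subtract the two systems and use~(\ref{main}), writing
$\varepsilon_K=C^{K+1}K!\,\hbar^K$. The differences of the solutions satisfy, in
$H^2$,
\be
\|\delta\Phi\|\le C\hbar\big(\|\delta\Phi\|+\|\delta\rho\|+\varepsilon_K\big),\qquad
\|\delta\rho\|\le C\big(\|\delta\Phi\|+\hbar\|\delta\rho\|+\varepsilon_K\big).
\ee
For small $\hbar$ this gives the first two bounds in~(\ref{err}).
By~(\ref{grad}), $\Omega$ is Lipschitz in $\Phi$ and in $\hbar\rho$, uniformly
in $\hbar$. The third bound then follows from~(\ref{main}) and from
$w[j,0]=\Omega[\Phi_{eq},\rho_{eq}]+2\re\int j^*\Phi_{eq}$. The last statement
follows from $K!\le K^K$, and the proof is complete. The total density
$|\Phi|^2+\hbar\rho$ is approximated with the same accuracy~(\ref{err}).

\section{Conclusions}\label{con}

For the class of interactions considered, the bosonic Kohn-Sham scheme is a
controlled approximation in up to three dimensions. Its reference system exists
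and is unique for every order parameter and every strictly positive
non-condensed density in $H^2$. Under global stability, and in particular for
all condensates of constant phase, the functional, the sources and the
self-consistent solutions are obtained with a factorial error bound in every
order. The best truncation is exponentially accurate. Positivity of the
Bogoliubov spectrum alone is not sufficient. If some other condensate has a
lower classical energy in the Kohn-Sham potential, the one-loop term must be
replaced by the restricted supremum~(\ref{star}).

The constants depend on the volume, the temperature and the symmetry-breaking
field. The thermodynamic limit, the limits of zero temperature and of vanishing
$j$ in the condensed phase, and the contact pseudopotential used in
Ref.~\cite{Oko} are not covered. No convergence or Borel summability of the
series is claimed, and the higher orders without global stability remain to be
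determined.

\end{document}
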